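\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}

\title[Compact Chern K\"ahler-like Manifolds]
{Compact Chern K\"ahler-like Manifolds with Constant Levi-Civita or Bismut
Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

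\begin{abstract}
We establish the Levi-Civita and Bismut versions of the constant holomorphic
sectional curvature conjecture for compact Chern K\"ahler-like manifolds, in
every dimension and for every value of the constant. In fact, let \(D\) be
any canonical metric connection other than the Chern connection. If the
holomorphic sectional curvature of \(D\) is merely pointwise constant, then
the metric is K\"ahler and the manifold is a complex space form. The Chern
torsion makes each tangent space a unimodular complex Lie algebra. Testing
the second Bianchi identity on a minimal vector of its derived algebra shows
that the curvature function is nonnegative wherever the torsion is nonzero.
An integral formula gives the opposite sign unless the torsion vanishes.
\end{abstract}

\maketitle

\section{Introduction}

The complex space forms are the complete K\"ahler manifolds of constant
holomorphic sectional curvature. They are the quotients of complex
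projective, Euclidean and hyperbolic space. In complex dimension at least
two, Schur's lemma shows that it is enough to assume the curvature to be
\emph{pointwise constant}, that is, independent of the direction at each
point \cite[Chapter~IX, \S7]{KN}.

A non-K\"ahler Hermitian metric has three distinguished connections: the
Chern, Levi-Civita and Bismut (or Strominger) connections. Their affine
combinations are called the \emph{canonical metric connections}, and include
the line of Gauduchon connections \cite{Gauduchon}. Each has its own
holomorphic sectional curvature, and hence its own space form problem.

For the Chern connection this problem is now largely understood. Wang and
Zheng proved that a compact Hermitian manifold of nonzero constant Chern
holomorphic sectional curvature is K\"ahler \cite{WangZheng}. Qin and Tian
showed that, from dimension seven on, the constant can be zero without the
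metric being Chern flat \cite{QinTian}. The corresponding questions for the
other two connections are open; see \cite[Conjecture~1]{ZhengSurvey} for
part~(a) below and \cite{ChenZhengStrominger} for part~(b).

\begin{conjecture}\label{conj}
Let \((M^n,h)\) be a compact Hermitian manifold.
\begin{enumerate}
\item[(a)] If the Levi-Civita holomorphic sectional curvature is a constant
\(c\), then \(h\) is K\"ahler when \(c\neq0\) and flat when \(c=0\).
\item[(b)] If the Bismut holomorphic sectional curvature is a nonzero
constant, then \(h\) is K\"ahler.
\end{enumerate}
\end{conjecture}

The value zero is left out of (b) because the standard Hopf metrics have
vanishing Bismut holomorphic sectional curvature in every dimension.

For surfaces, (a) is due to Sato--Sekigawa and
Apostolov--Davidov--Mu\v{s}karov \cite{SatoSekigawa,ADM}, and (b) to
Chen--Zheng \cite{ChenZhengStrominger}. Chen and Nie treated the other
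canonical connections on surfaces \cite{ChenNie}. In higher dimensions,
there are results for Bismut K\"ahler-like metrics
\cite{RaoZheng,ChenZhengStrominger} and for Hermitian connections with
parallel torsion \cite{ChenZhengParallel}. The locally conformally K\"ahler
case was settled by Chen and Zheng \cite{ChenZhengLCK}, and by Chen and Li
\cite{ChenLi} for all canonical metric connections and pointwise constant
curvature.

Here we consider another basic class. Following Yang and Zheng
\cite{YangZheng}, a Hermitian metric is \emph{Chern K\"ahler-like} if its
Chern curvature has all the symmetries of a K\"ahler curvature tensor.
Equivalently, its Chern torsion is a holomorphic tensor. The class contains
all K\"ahler metrics, all Chern-flat metrics and their products, and no
homogeneity or parallelism of the torsion is required. Tang proved that a
compact Chern K\"ahler-like manifold of nonzero constant \emph{Chern}
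holomorphic sectional curvature is K\"ahler \cite{Tang}. Under that
hypothesis the Chern curvature tensor is the tensor of a complex space form.
For any other canonical connection it contains an additional term, quadratic
in the torsion, which competes with the space form term when the constant is
negative.

We show that this additional term must vanish.

\begin{theorem}\label{thm:main}
Let \((M^n,h)\), \(n\geq2\), be a connected compact Chern K\"ahler-like
manifold, and let \(D\) be a canonical metric connection of \(h\). Suppose
that the holomorphic sectional curvature of \(D\) is pointwise constant,
equal to a function \(c:M\to\R\). Then \(c\) is constant, and one of the
following holds:
\begin{enumerate}
\item[(i)] \(h\) is K\"ahler, and \((M,h)\) is a complex space form of
holomorphic sectional curvature \(c\);
\item[(ii)] \(D\) is the Chern connection, \(c=0\), and \(h\) is Chern flat.
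\end{enumerate}
\end{theorem}

The manifolds in (ii) are covered by complex Lie groups with left-invariant
metrics \cite{Boothby}, so Theorem~\ref{thm:main} is a complete
classification. Specializing \(D\) gives the following.

\begin{corollary}\label{cor:main}
Both parts of Conjecture~\ref{conj} hold for Chern K\"ahler-like metrics.
Moreover, a compact Chern K\"ahler-like manifold with vanishing Levi-Civita
or Bismut holomorphic sectional curvature is K\"ahler and flat.
\end{corollary}

Conjecture~\ref{conj} for arbitrary Hermitian metrics is not settled here.

The proof plays a pointwise inequality against an integral one. Let \(T\)
and \(R\) be the Chern torsion and curvature, and put \(T_X=T(X,\cdot)\).
The hypothesis takes the form
\[
R(X,\bar X,X,\bar X)=c|X|^4+\lambda|T_X^*X|^2,
\]
where the constant \(\lambda\geq0\) depends only on the choice of \(D\).
Compactness implies that \(T\) is a unimodular Lie bracket on each tangent
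space. We show that the derived algebra of a nonabelian unimodular Lie
algebra always contains a unit vector \(y\) with \(T_y^*y=0\). In the
direction of such a vector, the cyclic part of the second Bianchi identity
expresses \(c\) as \(2\lambda\) times a quotient of two squared norms. Hence
\(c\geq0\) wherever \(T\neq0\). On the other hand, the closedness of the
Chern--Ricci form leads to
\[
\frac{n+1}{2}\int_Mc\,|T|^2\,dV+\frac{\lambda}{4n}\int_M|T|^4\,dV\leq0.
\]
For \(\lambda>0\), these two facts force \(T=0\).

Section~2 fixes notation and compares the canonical connections. Section~3
derives the curvature identities and the Lie algebra structure. The
pointwise and integral inequalities are proved in Sections~4 and~5, and are
combined in Section~6.

\section{Preliminaries}

All manifolds are connected and of complex dimension \(n\geq2\). We write
\(g\) for the complex bilinear extension of the Riemannian metric, and
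\(\langle X,Y\rangle=g(X,\bar Y)\) for the Hermitian product. A star denotes
the Hermitian adjoint. Unless coordinates are mentioned, components refer to
a local unitary frame \(e_1,\ldots,e_n\) of \(T^{1,0}M\), and an index after
a comma denotes a Chern covariant derivative.

\subsection{Chern K\"ahler-like metrics}

In holomorphic coordinates, the Chern connection \(\nabla\), its torsion and
its curvature are given by
\[
\Gamma^k_{ij}=\sum_\ell h^{k\bar\ell}\partial_ih_{j\bar\ell},
\qquad
T^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji},
\qquad
R_{i\bar jk\bar\ell}=-\sum_ph_{p\bar\ell}\,\partial_{\bar j}\Gamma^p_{ik}.
\]
The torsion has no \((1,1)\)-part and the curvature is of type \((1,1)\).
For vectors \(X,Y,Z,W\) of type \((1,0)\), the Bianchi identities
\cite[Chapter~III, \S5]{KN} therefore read
\begin{gather}
\sum_{\mathrm{cyc}}\bigl\{(\nabla_XT)(Y,Z)+T(T(X,Y),Z)\bigr\}=0,
\label{eq:B1}\\
(\nabla_XR)(Y,\bar W)-(\nabla_YR)(X,\bar W)=-R(T(X,Y),\bar W).
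\label{eq:B2}
\end{gather}
Here and below, cyclic sums are taken over \(X,Y,Z\).

The metric is Chern K\"ahler-like if
\(R_{i\bar jk\bar\ell}=R_{k\bar ji\bar\ell}\). Conjugation then gives the
symmetry in \(j\) and \(\ell\). Since
\[
R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell}
=\sum_ph_{p\bar\ell}\,\partial_{\bar j}T^p_{ik}
\]
in holomorphic coordinates, the condition says exactly that \(T\) is
holomorphic.

Let \(\eta(X)=\tr T_X\) be the torsion one-form. From
\(\partial_i\log\det h=\sum_k\Gamma^k_{ik}\) we see that the divergence of a
vector field \(V\) of type \((1,0)\) is \(\sum_pV^p_{,p}+\eta(V)\). Thus, if
\(M\) is compact,
\begin{equation}\label{eq:div}
\int_M\Bigl(\sum_pV^p_{,p}+\eta(V)\Bigr)\,dV=0.
\end{equation}

\subsection{Canonical metric connections}

The Levi-Civita connection is \(\nabla+A^0\), where
\[
2g(A^0_uv,w)=-g(T(u,v),w)+g(T(v,w),u)-g(T(w,u),v).
\]
Split \(A^0_u=P_u+Q_u\) into the parts that commute and anticommute with the
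complex structure. Both \(P\) and \(Q\) are real one-forms with values in
the skew-symmetric endomorphisms. For \(X,Y,Z\) of type \((1,0)\),
\begin{equation}\label{eq:PQ}
\begin{aligned}
P_XY&=-\tfrac12T_XY, &\qquad P_{\bar X}Y&=\tfrac12T_X^*Y,\\
Q_XY&=0, & g(Q_{\bar X}Y,Z)&=\tfrac12\langle T(Y,Z),X\rangle .
\end{aligned}
\end{equation}
The Bismut connection is \(\nabla+2P\). Hence the canonical metric
connections are
\[
D=\nabla+aP+bQ,\qquad (a,b)\in\R^2.
\]
We set
\[
\lambda=\frac{a^2+b^2}{4}.
\]
This number is \(\frac12\) for the Levi-Civita connection and \(1\) for the
Bismut connection. If \(\lambda=0\), then \(D\) is the Chern connection.

The holomorphic sectional curvature of \(D\) is
\[
H^D(X)=\frac{g(R^D(X,\bar X)X,\bar X)}{|X|^4},
\qquad 0\neq X\in T^{1,0}M.
\]
The next formula is known; compare \cite{YangZheng,ChenNie}. We include a
proof to fix the normalization.

\begin{lemma}\label{lem:compare}
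On any Hermitian manifold,
\[
H^D(X)\,|X|^4=R(X,\bar X,X,\bar X)-\lambda|T_X^*X|^2.
\]
\end{lemma}

\begin{proof}
Put \(A=aP+bQ\). Since \(T(X,\bar X)=0\),
\[
R^D(X,\bar X)=R(X,\bar X)+(\nabla_XA)_{\bar X}-(\nabla_{\bar X}A)_X
+[A_X,A_{\bar X}].
\]
Apply this to \(X\) and pair with \(\bar X\). By \eqref{eq:PQ} and
\(T(X,X)=0\), the expressions \(g(A_XX,\bar X)\) and
\(g(A_{\bar X}X,\bar X)\) vanish for all \(X\) of type \((1,0)\). As
\(\nabla\) preserves types, the same is true with \(A\) replaced by any of
its covariant derivatives. So the derivative terms do not contribute.

Since \(A_XX=0\), the commutator contributes
\[
g(A_XA_{\bar X}X,\bar X)=-g(A_{\bar X}X,A_X\bar X)=-|A_{\bar X}X|^2.
\]
The vectors \(P_{\bar X}X\) and \(Q_{\bar X}X\) have types \((1,0)\) and
\((0,1)\), and by \eqref{eq:PQ} each has length \(\frac12|T_X^*X|\). Hence
\(|A_{\bar X}X|^2=\lambda|T_X^*X|^2\).
\end{proof}

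\section{The curvature identities and the torsion algebra}

From now on \(h\) is Chern K\"ahler-like. We first record two algebraic
identities for its curvature. We then use compactness to describe its
torsion.

\subsection{The curvature identities}

\begin{lemma}\label{lem:cyclic}
For all vectors \(X,Y,Z,W\) of type \((1,0)\),
\begin{equation}\label{eq:cyclic}
\sum_{\mathrm{cyc}}R(T(X,Y),\bar W,Z,\bar W)=0.
\end{equation}
\end{lemma}

\begin{proof}
The expression \((\nabla_XR)(Y,\bar W,Z,\bar W)\) is symmetric in \(Y\) and
\(Z\). Evaluate \eqref{eq:B2} on \((Z,\bar W)\) and sum cyclically. The six
terms on the left cancel in pairs.
\end{proof}

\begin{proposition}\label{prop:curvature}
Suppose that, at some point, \(H^D\) takes the same value \(c\) in every
direction. Then at that point
\begin{equation}\label{eq:polar}
R(X,\bar Y,X,\bar Y)
=c\,\langle X,Y\rangle^2+\lambda\,\langle T(X,T_Y^*X),Y\rangle .
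\end{equation}
If also \(\eta=0\) there, then the Chern--Ricci tensor
\(\Ric_{i\bar j}=\sum_kR_{i\bar jk\bar k}\) satisfies
\begin{equation}\label{eq:ricci}
\Ric(X,\bar X)=\frac{n+1}{2}\,c\,|X|^2
+\frac\lambda4\Bigl(\sum_{k,r}|\langle T(e_k,e_r),X\rangle|^2
+\sum_r|T(X,e_r)|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:polar} are polynomials in \(X\) and \(\bar Y\). They
agree for \(Y=X\) by Lemma~\ref{lem:compare}, and hence they agree
identically. Because \(R\) has the K\"ahler symmetries, \eqref{eq:polar}
determines all of its components:
\begin{align*}
R_{i\bar jk\bar\ell}
={}&\frac c2(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj})\\
&+\frac\lambda4\sum_r\Bigl(
T^j_{ir}\overline{T^k_{\ell r}}
+T^j_{kr}\overline{T^i_{\ell r}}
+T^\ell_{ir}\overline{T^k_{jr}}
+T^\ell_{kr}\overline{T^i_{jr}}\Bigr).
\end{align*}
Set \(\ell=k\) and sum. The first and last torsion terms vanish when
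\(\eta=0\), and the other two give \eqref{eq:ricci}.
\end{proof}

\subsection{The torsion algebra}

Recall that a Lie algebra is \emph{unimodular} if \(\tr\ad_x=0\) for every
element \(x\). We claim no novelty for the next proposition. The vanishing
of \(\eta\) is due to Yang and Zheng \cite{YangZheng}, and the torsion
algebra of a compact Chern K\"ahler-like manifold is studied by Lin and Ren
\cite[\S2]{LinRen}. We give the short proof for completeness.

\begin{proposition}\label{prop:Lie}
If \(M\) is compact, then \(\eta=0\), and the bracket \([X,Y]:=T(X,Y)\)
makes each \(T^{1,0}_pM\) a unimodular complex Lie algebra.
\end{proposition}

\begin{proof}
The form \(\eta\) is holomorphic, being a trace of \(T\). The vector field
\(V^p=\overline{\eta_p}\) therefore satisfies
\(V^p_{,p}=\overline{\eta_{p,\bar p}}=0\). Now \eqref{eq:div} gives
\(\int_M|\eta|^2\,dV=0\).

Next, the alternating tensor
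\[
N(X,Y,Z)=\sum_{\mathrm{cyc}}T(T(X,Y),Z)
\]
is also holomorphic. Put
\(V^p=\sum_{i,k,\ell}T^\ell_{ik}\overline{N^\ell_{pik}}\). Using
\eqref{eq:B1}, we find
\[
\sum_pV^p_{,p}
=\sum T^\ell_{ik,p}\overline{N^\ell_{pik}}
=\frac13\sum\bigl(T^\ell_{ik,p}+T^\ell_{kp,i}+T^\ell_{pi,k}\bigr)
\overline{N^\ell_{pik}}
=-\frac13\sum|N^\ell_{pik}|^2.
\]
Since \(\eta=0\), formula \eqref{eq:div} yields \(N=0\), which is the Jacobi
identity. Finally, \(\tr\ad_X=\eta(X)=0\).
\end{proof}

\section{The pointwise inequality}

By Lemma~\ref{lem:cyclic}, each symmetric form
\(R(\cdot,\bar W,\cdot,\bar W)\) is a commutative \(2\)-cocycle of the
torsion algebra, in the terminology of \cite{DZ}. To extract a sign from
this condition, we take \(W\) to be a minimal vector of the adjoint action.
The device of minimizing the norm along an orbit is that of Kempf and Ness
\cite{KempfNess}. Our group need not be reductive, so we prove the required
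existence statement directly.

\begin{lemma}\label{lem:minimal}
Let \(\fg\) be a finite-dimensional, nonabelian, unimodular complex Lie
algebra with any Hermitian inner product. Then there is a unit vector
\(y\in[\fg,\fg]\) such that
\begin{equation}\label{eq:minimal}
\langle[x,y],y\rangle=0\qquad\text{for all }x\in\fg.
\end{equation}
\end{lemma}

\begin{proof}
Put \(\fn=[\fg,\fg]\neq0\), and let \(G\) be the group generated by the maps
\(e^{\ad_x}\), \(x\in\fg\). It preserves \(\fn\). We first construct a
nonzero \(G\)-invariant polynomial \(\phi\) on \(\fn\) with \(\phi(0)=0\).

If \(\fg\) is not solvable, Cartan's criterion shows that the Killing form
of \(\fg\) does not vanish identically on \(\fn\). In this case take
\(\phi(v)=\tr(\ad_v^2)\).

Suppose that \(\fg\) is solvable, so that \(\fn\) is nilpotent. The algebra
\(\fg\) acts on \(U=\fn/[\fn,\fn]\neq0\). Since \(\fn\) acts trivially, this
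is an action by commuting operators. Thus \(U\) is a direct sum of
generalized weight spaces, with weights \(\chi_1,\ldots,\chi_s\in\fg^*\),
the zero weight being allowed. The dual of each summand contains a common
eigenvector. Pulling these back, we obtain nonzero \(\xi_i\in\fn^*\) with
\[
\xi_i([x,v])=\chi_i(x)\,\xi_i(v),\qquad x\in\fg,\ v\in\fn.
\]
The \(j\)-th quotient of the lower central series of \(\fn\) is a quotient
of the \(\fg\)-module \(U^{\otimes j}\). Its weights are therefore sums of
\(j\) of the \(\chi_i\). Adding the traces on all these quotients gives
\[
\tr(\ad_x|_{\fn})=\sum_{i=1}^sm_i\chi_i(x)
\]
with integers \(m_i\geq1\) independent of \(x\). The left side equals
\(\tr\ad_x=0\), because \(\ad_x\) maps \(\fg\) into \(\fn\). Hence
\(\phi=\prod_i\xi_i^{m_i}\) is \(G\)-invariant, as required.

In either case, choose \(v\in\fn\) with \(\phi(v)\neq0\). The level set of
\(\phi\) through \(v\) is closed, is \(G\)-invariant, and does not contain
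the origin. Let \(y\) be a point of least norm on it. Differentiating
\(|e^{t\ad_x}y|^2\) at \(t=0\) gives
\(\operatorname{Re}\langle[x,y],y\rangle=0\). Replacing \(x\) by
\(\sqrt{-1}\,x\) gives \eqref{eq:minimal}, and we rescale \(y\) to unit
length.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let \((M^n,h)\) be a compact Chern K\"ahler-like manifold, and let \(p\) be
a point with \(T(p)\neq0\). Suppose that \(H^D\) takes the same value \(c\)
in every direction at \(p\). Then \(c\geq0\). If \(\lambda=0\), then
\(c=0\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Lie}, Lemma~\ref{lem:minimal} applies to
\(\fg=(T^{1,0}_pM,T)\). Let \(y\) be the resulting unit vector, and define
\begin{gather*}
F=\ad_y,\qquad \Omega(u,v)=\langle[u,v],y\rangle,\\
S(u,v)=\tfrac12\bigl(\Omega(u,F^*v)+\Omega(v,F^*u)\bigr).
\end{gather*}
The form \(\Omega\) is alternating and \(S\) is symmetric. Since
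\(0\neq y\in[\fg,\fg]\), we have \(\Omega\neq0\). Condition
\eqref{eq:minimal} gives
\begin{equation}\label{eq:vanishing}
F^*y=0,\qquad \Omega(y,\cdot)=0,
\qquad\text{and hence}\qquad S(\cdot,y)=0.
\end{equation}

Let \(B(u,v)=R(u,\bar y,v,\bar y)\). Polarizing \eqref{eq:polar} in \(X\),
with \(Y=y\), we obtain
\[
B(u,v)=c\,\langle u,y\rangle\langle v,y\rangle+\lambda S(u,v).
\]
By \eqref{eq:vanishing},
\[
B([u,v],y)=c\,\Omega(u,v),
\qquad
B(Fu,v)=\lambda S(Fu,v).
\]
Identity \eqref{eq:cyclic}, applied to the triple \(u,v,y\) with \(W=y\),
reads
\[
B([u,v],y)-B(Fv,u)+B(Fu,v)=0.
\]
Therefore
\begin{equation}\label{eq:key}
c\,\Omega(u,v)=\lambda\bigl(S(u,Fv)-S(Fu,v)\bigr).
\end{equation}

Represent \(F\), \(\Omega\) and \(S\) by matrices in a unitary basis, so
that \(\Omega(u,v)=u^t\Omega v\) and \(S(u,v)=u^tSv\). Then \(S\) is the
symmetric part of \(\Omega F^*\), and \eqref{eq:key} becomes
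\begin{equation}\label{eq:key-matrix}
c\,\Omega=\lambda\bigl(SF-(SF)^t\bigr).
\end{equation}
We use the inner product \((C_1,C_2)=\tr(C_1C_2^*)\) on matrices.
Transposition is unitary for this product, so symmetric and skew-symmetric
matrices are orthogonal. Consequently,
\[
(SF,\Omega)=(S,\Omega F^*)=\|S\|^2,
\qquad
\bigl((SF)^t,\Omega\bigr)=(SF,\Omega^t)=-\|S\|^2.
\]
Taking the inner product of \eqref{eq:key-matrix} with \(\Omega\), we arrive
at
\[
c\,\|\Omega\|^2=2\lambda\,\|S\|^2 .
\]
Since \(\Omega\neq0\), both assertions follow.
\end{proof}

Unimodularity is needed in this argument. For the bracket
\([u,v]=\theta(u)v-\theta(v)u\), where \(\theta\) is a nonzero linear form,
every symmetric bilinear form is a commutative \(2\)-cocycle. In that case
\eqref{eq:cyclic} places no restriction on \(c\).

\section{The integral inequality}

We now obtain the opposite sign on average. Write
\(|T|^2=\sum_{i,k}|T(e_i,e_k)|^2\).

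\begin{lemma}\label{lem:integral}
On a compact Chern K\"ahler-like manifold,
\[
\int_M\sum_{p,i}\Ric\bigl(T(e_p,e_i),\overline{T(e_p,e_i)}\bigr)\,dV=0.
\]
\end{lemma}

\begin{proof}
Taking the trace of \eqref{eq:B2} on \(T^{1,0}M\) gives
\[
\Ric_{i\bar\ell,p}-\Ric_{p\bar\ell,i}=-\sum_rT^r_{pi}\Ric_{r\bar\ell}.
\]
Consider the vector field
\(V^p=\sum_{i,\ell}\Ric_{i\bar\ell}\overline{T^\ell_{pi}}\). Since \(T\) is
holomorphic and skew-symmetric,
\[
\sum_pV^p_{,p}
=\frac12\sum\bigl(\Ric_{i\bar\ell,p}-\Ric_{p\bar\ell,i}\bigr)
\overline{T^\ell_{pi}}
=-\frac12\sum\Ric_{r\bar\ell}\,T^r_{pi}\overline{T^\ell_{pi}}.
\]
The lemma follows from \eqref{eq:div}, because \(\eta=0\).
\end{proof}

\begin{proposition}\label{prop:integral}
Let \((M^n,h)\) be a compact Chern K\"ahler-like manifold on which \(H^D\)
is pointwise constant, equal to a function \(c\). Then
\begin{equation}\label{eq:integral}
\frac{n+1}{2}\int_Mc\,|T|^2\,dV+\frac{\lambda}{4n}\int_M|T|^4\,dV\leq0.
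\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{eq:ricci} applies by Proposition~\ref{prop:Lie}. Substitute
\(X=T(e_p,e_i)\), sum over \(p,i\), and discard the last term, which is
nonnegative. The integrand in Lemma~\ref{lem:integral} is then at least
\[
\frac{n+1}{2}\,c\,|T|^2
+\frac\lambda4\sum_{p,i,k,r}
\bigl|\langle T(e_k,e_r),T(e_p,e_i)\rangle\bigr|^2 .
\]
The last sum is \(\tr(E^2)\), where \(E\) is the Hermitian endomorphism
\[
EX=\sum_{p,i}\langle X,T(e_p,e_i)\rangle\,T(e_p,e_i).
\]
As \(\tr E=|T|^2\), the Cauchy--Schwarz inequality gives
\(\tr(E^2)\geq|T|^4/n\). Integration yields \eqref{eq:integral}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \(\lambda>0\). By Proposition~\ref{prop:pointwise}, the
function \(c\,|T|^2\) is nonnegative on \(M\). Both terms in
\eqref{eq:integral} are thus nonnegative, and so both vanish. Hence \(T=0\),
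and \(h\) is K\"ahler.

Suppose next that \(\lambda=0\), so that \(D\) is the Chern connection, and
that \(h\) is not K\"ahler. Since \(T\) is holomorphic and \(M\) is
connected, the set where \(T\neq0\) is dense.
Proposition~\ref{prop:pointwise} gives \(c=0\) on this set, and hence on
\(M\) by continuity. By \eqref{eq:polar} and the K\"ahler symmetries of
\(R\), we get \(R=0\). This is alternative~(ii).

In all remaining cases \(h\) is K\"ahler, and every canonical metric
connection equals the Levi-Civita connection. As \(n\geq2\), the K\"ahler
form of Schur's lemma \cite[Chapter~IX, \S7]{KN} shows that \(c\) is
constant. The compact manifold \((M,h)\) is therefore a complex space form,
which is alternative~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The Levi-Civita and Bismut connections have \(\lambda=\frac12\) and
\(\lambda=1\). By the first case of the preceding proof, \(h\) is K\"ahler.
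A K\"ahler metric with vanishing holomorphic sectional curvature is flat.
\end{proof}

\end{document}
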